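\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cL}{\mathcal L}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hit}{\mathsf{Hit}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title{Limit cones of Hitchin representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
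The \emph{limit cone} of a Hitchin representation of a closed surface group in $\PSL_m(\R)$ records the ratios between the logarithms of its eigenvalues. On the Fuchsian locus it is a single ray, called the principal ray. We prove that every polyhedral cone which satisfies two well-known necessary conditions and has the principal ray in its interior is the limit cone of a Hitchin representation. We also prove that the principal ray lies in every limit cone if and only if $m\leq 3$, and that for $m\geq 6$ limit cones can collapse into proper faces of the Weyl chamber. The main tools are products of totally positive matrices and a second variation formula for eigenvalues.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be the fundamental group of a closed oriented surface $S$ of genus $g\geq 2$. Composing the holonomy of a hyperbolic metric with the irreducible representation $\tau\colon\PSL_2(\R)\to\PSL_m(\R)$ gives a \emph{Fuchsian} representation. The deformations of these representations form the \emph{Hitchin component} $\Hit_m(S)$ \cite{Hit92}. By work of Labourie \cite{Lab06} and of Fock and Goncharov \cite{FG06}, a Hitchin representation sends each non-trivial element to a matrix whose eigenvalues have distinct moduli.

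The logarithms of these moduli, in decreasing order, form the \emph{Jordan projection} $\lambda(\rho(\gamma))$. It lies in the Weyl chamber
\[
\fa^+=\{v\in\fa\colon v_1\geq\dots\geq v_m\},\qquad\text{where }\fa=\{v\in\R^m\colon v_1+\dots+v_m=0\}.
\]
The \emph{limit cone} $\cL(\rho)$, introduced by Benoist \cite{Ben97}, is the closed convex cone spanned by these vectors. It is preserved by the involution $\iota(v)=(-v_m,\dots,-v_1)$, which corresponds to inversion in $\Gamma$. Since Hitchin representations are Anosov \cite{Lab06}, it is also \emph{regular}: its non-zero vectors lie in the interior of $\fa^+$. The limit cone of a Fuchsian representation is the \emph{principal ray}, spanned by
\[
h=\left(\tfrac{m-1}{2},\tfrac{m-3}{2},\dots,\tfrac{1-m}{2}\right).
\]

Benoist \cite{Ben97} showed that every closed convex $\iota$-invariant cone in $\fa^+$ with non-empty interior is the limit cone of some Zariski dense discrete group. Hitchin representations are more constrained. Potrie and Sambarino \cite{PS17} proved that all the simple roots $\alpha_a(v)=v_a-v_{a+1}$ have entropy one, so $\cL(\rho)\smallsetminus\{0\}$ meets every hyperplane $\{\alpha_a=\alpha_b\}$. These hyperplanes intersect precisely in the line $\R h$. Two questions arise. Can one prescribe the limit cone of a Hitchin representation around the principal ray? Must the limit cone contain that ray?

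Our first result answers the first question for polyhedral cones.

\begin{thm}[Theorem \ref{thm:poly}]\label{thm:A}
Let $C\subset\fa^+$ be a regular, $\iota$-invariant, convex polyhedral cone with $h$ in its interior. If the extremal rays of $C$ form at most $3g-3$ orbits under $\iota$, then $C=\cL(\rho)$ for some $\rho\in\Hit_m(S)$.
\end{thm}

In particular, as the genus grows, the limit cones of Hitchin representations approximate every closed convex $\iota$-invariant cone in $\fa^+$ that contains $h$. The representations in Theorem \ref{thm:A} lie near the origin of the Bonahon-Dreyer coordinates. The main point is that a curve which goes deep into the collar of a short pants curve gains a large multiple of $h$, whatever the direction of the Jordan projection of that pants curve.

When $m\leq 3$, the vector $\lambda(\rho(\gamma))+\lambda(\rho(\gamma^{-1}))$ is a multiple of $h$, so the second question has a positive answer. In every other dimension the answer is negative, even arbitrarily close to any given Fuchsian representation.

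\begin{thm}[Theorem \ref{thm:miss}]\label{thm:B}
Let $m\geq 4$, let $q$ be a non-zero holomorphic cubic differential on a hyperbolic surface $X$ homeomorphic to $S$, and let $\rho_t\in\Hit_m(S)$ correspond to $tq$ in Hitchin's parametrization. Then $h\notin\cL(\rho_t)$ for all small $t\neq 0$.
\end{thm}

It follows that these Hitchin groups act properly on $\PSL_m(\R)/\tau(\PSL_2(\R))$; see Corollary \ref{cor:proper}. For larger $m$, the limit cone can be moved far away from the principal ray. Write $v^+$ for the decreasing rearrangement of $v\in\fa$.

\begin{thm}[Theorem \ref{thm:plane}]\label{thm:C}
Let $\Pi\subset\fa$ be a two-dimensional subspace, and let $K(\Pi)$ be the convex cone spanned by $\{v^+\colon v\in\Pi\}$. For every $\varepsilon>0$ there is $\rho\in\Hit_m(S)$ such that each $v\in\cL(\rho)$ is within $\varepsilon\|v\|$ of $K(\Pi)$.
\end{thm}

For instance, if $a+b+c=m$, all the simple roots with index outside $\{a,b,c,m-a,m-b,m-c\}$ can be made uniformly negligible (Example \ref{ex:face}). Our results stop short of a classification of all limit cones. In particular, we do not know exactly which cones avoiding $h$ occur.

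\begin{remark}
The closest earlier work concerns tuples of Fuchsian representations, with target $\PSL_2(\R)^d$. Their limit cones are studied by Danciger, Gu\'eritaud and Kassel \cite{DGK}, who also recall that convex polyhedra with the barycenter in their interior can be realized in that setting. Theorem \ref{thm:A} is the counterpart of this fact for Hitchin representations.

Variations along the Fuchsian locus were computed by Labourie and Wentworth \cite{LW18} and, to second order in dimension three, by Dai \cite{Dai}. The maximum principle estimate that ends the proof of Theorem \ref{thm:B} is the analogue for cubic differentials of an estimate of Wolf \cite{Wolf}.

The proof of Theorem \ref{thm:C} combines two known deformations. One is a degeneration of tree-type in the sense of Martone \cite{Mar}. The other is Hitchin grafting, whose effect on lengths was studied by Blayac, Hamenst\"adt, Marty and Monti \cite{BHMM}. We prove the estimates that we need for both.
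\end{remark}

\section{Positivity and coordinates}\label{sec:prelim}

In this section we write the image of a closed curve under a Hitchin representation as a product of matrices with non-negative minors, following \cite{FG06,BD14}.

\subsection{Products of totally non-negative matrices}

We scale all matrices to have determinant $\pm1$. Set $\omega_r(v)=v_1+\dots+v_r$ and $\|v\|=\max_r|\omega_r(v)|$. The Jordan projection $\lambda(A)$ and the \emph{Cartan projection} $\kappa(A)$ are characterized by
\[
\omega_r(\lambda(A))=\log(\text{spectral radius of }\wedge^rA),\qquad \omega_r(\kappa(A))=\log\|\wedge^rA\|.
\]
Multiplying $A$ by a bounded matrix changes $\kappa(A)$ by a bounded amount. For $v\in\fa$, we write $e^v$ for the diagonal matrix with entries $e^{v_i}$.

A matrix is \emph{totally non-negative} if all its minors are non-negative, and \emph{totally positive} if they are all positive. We will often use that the norm and the spectral radius of a matrix with non-negative entries are non-decreasing functions of its entries.

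\begin{lem}\label{lem:cut}
Let $T_1,\dots,T_n$ lie in a compact set of totally positive matrices, and let $A_1,\dots,A_n$ be totally non-negative. Then
\[
\lambda(T_1A_1\cdots T_nA_n)=\kappa(A_1)+\dots+\kappa(A_n)+O(n),
\]
with a constant that depends only on the compact set.
\end{lem}
\begin{proof}
Let $Z$ be the matrix of size $\binom mr$ whose entries all equal $1$. Entrywise, $\wedge^rT_i$ lies between two fixed positive multiples of $Z$. The spectral radius of $\prod_iZ\cdot\wedge^rA_i$ is the product over $i$ of the sum of the entries of $\wedge^rA_i$. Each such sum is comparable to $\|\wedge^rA_i\|$.
\end{proof}

We realize $\tau\colon\SL_2(\R)\to\SL_m(\R)$ in the basis $\binom{m-1}{i-1}^{1/2}X^{m-i}Y^{i-1}$. Then $\tau$ commutes with transposition, and $\kappa(\tau(W))=2\log\|W\|\,h$. Set
\[
L=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad R=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
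Let $U^+_{>0}$ be the set of upper unipotent matrices whose minors are positive unless they vanish on all upper triangular matrices, and let $U^-_{>0}$ be its transpose. We have $\tau(L)\in U^+_{>0}$ and $\tau(R)\in U^-_{>0}$.

\subsection{Frames}

Let $F_+$ and $F_-$ be the flags stabilized by the upper and lower triangular matrices, respectively. The set of totally positive flags is $\mathcal O=U^+_{>0}F_-=U^-_{>0}F_+$ \cite{Lus94}.

A Hitchin representation $\rho$ has an equivariant limit map $\xi$ from the circle $\partial\Gamma$ to the space of flags. This map is \emph{positive} \cite{FG06}: in a suitable basis, the image of a cyclically ordered tuple, read in either direction, has the form
\[
(F_+,F_-,u_1F_-,u_1u_2F_-,\dots),\qquad u_i\in U^+_{>0}.
\]

We encode a co-oriented geodesic in the universal cover of $S$ as an ordered pair $e=(x,y)$ of points of $\partial\Gamma$. Its \emph{front} $I(e)$ is the open arc that runs from $y$ to $x$ in the positive direction.

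\begin{defin}
A \emph{frame} at $e=(x,y)$ is an element $f\in\mathrm{PGL}_m(\R)$ such that $fF_+=\xi(x)$, $fF_-=\xi(y)$ and $\xi(I(e))\subset f\mathcal O$.
\end{defin}

Positivity has the following standard consequences.
\begin{enumerate}[(F1)]
\item Frames at $e$ exist, and they are unique up to right multiplication by positive diagonal matrices.
\item If $f$ is a frame at $(x,y)$ and $z\in I(x,y)$, then $fU^+_{>0}$ contains a frame at $(x,z)$, and $fU^-_{>0}$ contains a frame at $(z,y)$.
\item Hence, if $f,f'$ are frames at $e,e'$ and $I(e')\subset I(e)$, then $f^{-1}f'$ is totally non-negative.
\end{enumerate}

Let $z$ be a point behind $e$ and $z'$ a point in front of it. In a frame at $e$, let $p$ and $p'$ span the lines of the flags $\xi(z)$ and $\xi(z')$. The \emph{shear vector} $s(e;z,z')\in\fa$ has coordinates $\log|p'_i/p_i|$, up to a common additive constant. It does not depend on the frame.

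\subsection{The Bonahon-Dreyer parametrization}

Fix a pants decomposition of $S$. Its curves are the \emph{closed leaves}. In each pair of pants, label the boundary curves $c_1,c_2,c_3$, oriented with the pair of pants on their left, and add three \emph{open leaves} $e_1,e_2,e_3$, with $e_i$ running from $c_{i-1}$ to $c_{i+1}$. All open leaves spiral in the same direction relative to the boundary orientation, chosen so that the signs in Equation \ref{eqn:length} hold. The complement of the leaves consists of ideal triangles. We use the same names for lifts to the universal cover.

Bonahon and Dreyer assign to each triangle its \emph{triangle invariants}, which are the logarithms of the triple ratios of the flags at its vertices. They assign to each oriented leaf $e$ the logarithms of $m-1$ double ratios, which we regard as the simple roots of a vector $\sigma(e)\in\fa$. There is a sign, depending only on conventions, such that for either co-orientation of $e$
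\begin{equation}\label{eqn:shear}
\pm s(e;z,z')\in\{\sigma(e),\iota\sigma(e)\}.
\end{equation}
For an open leaf, $z$ and $z'$ are the remaining vertices of the two adjacent triangles. For a closed leaf, they are the free endpoints of two chosen open leaves asymptotic to $e$, one on each side.

\begin{thm}[\cite{BD14}]\label{thm:bd}
For each boundary curve $c_i$ of each pair of pants,
\begin{equation}\label{eqn:length}
\lambda(\rho(c_i))=\sigma(e_{i-1})+\iota\sigma(e_{i+1})+(\text{a linear function of the triangle invariants}).
\end{equation}
The invariants identify $\Hit_m(S)$ with the cone defined by two conditions: the right hand sides of Equation \ref{eqn:length} lie in the interior of $\fa^+$, and the two such vectors attached to each closed leaf are exchanged by $\iota$. In particular, the shears of the closed leaves are unconstrained.
\end{thm}

We will also use the following consequence of Zhang's version of these coordinates.

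\begin{prop}[\cite{Zha15}]\label{prop:zhang}
Any $3g-3$ vectors in the interior of $\fa^+$ are the Jordan projections of the pants curves for some Hitchin representation.
\end{prop}

\subsection{The word of a closed curve}\label{ssec:word}

Let $e$ be a co-oriented open leaf, and let $z$ be the third vertex of the triangle in front of it. We denote by $g_e$ the frame at $e$ for which $g_e^{-1}\xi(z)$ has the same line as $\tau(L)F_-=\tau(R)F_+$.

If $e'$ is another side of that triangle, co-oriented so that $I(e')\subset I(e)$, we call $g_e^{-1}g_{e'}$ a \emph{letter}. It has \emph{type $L$} if $e$ and $e'$ share their first endpoint, and \emph{type $R$} otherwise. By (F2), it is an element of $U^+_{>0}$ or $U^-_{>0}$, respectively, times a positive diagonal matrix. A product of letters in which both types occur is therefore totally positive.

A letter is an analytic function of the invariants of the triangle and of $\sigma(e')$, defined for all their values \cite[\S 9]{FG06}. Triples of flags with vanishing triangle invariants are equivalent to $(F_+,\tau(L)F_-,F_-)$. So, in that case, the letter is
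\begin{equation}\label{eqn:letter}
\tau(L)e^{s}\quad\text{or}\quad\tau(R)e^{s},
\end{equation}
where $s$ is the shear vector of $e'$.

Suppose that $\gamma\in\Gamma$ is non-trivial and is not conjugate to a power of a pants curve. Its axis co-orients the leaves that it meets, and it picks up a letter in each triangle. For any open leaf $e$ that it meets, $\rho(\gamma)$ is conjugate to $g_e^{-1}g_{\gamma e}$.

A \emph{run} is a maximal string of consecutive letters of one type within a pair of pants. The leaves of a run share an endpoint. Each closed leaf met by the axis is preceded and followed by an infinite run, and we call these two runs together a \emph{crossing}. All other runs are finite. No run is infinite in both directions, because the axis shares no endpoint with a leaf. A \emph{corner} is a pair of consecutive letters of different types.

Consider a crossing of a closed leaf $\tilde c$, with open leaves $e$ in its first run and $e'$ in its second run. Let $y,y'$ be the endpoints of $e,e'$ which are not endpoints of $\tilde c$. Let $f_e$ be the frame at $\tilde c$ in which the coordinates of the line of $\xi(y)$ have equal moduli, and define $f_{e'}$ in the same way. Then
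\begin{equation}\label{eqn:cross}
g_e^{-1}g_{e'}=(g_e^{-1}f_e)\;e^{s(\tilde c;y,y')}\;(f_{e'}^{-1}g_{e'}),
\end{equation}
and the outer factors are totally non-negative by (F3). A generator $c$ of the stabilizer of $\tilde c$ shifts the open leaves asymptotic to $\tilde c$ by two steps. Thus, moving $e$ or $e'$ by two steps changes $s(\tilde c;y,y')$ by plus or minus the logarithm of the diagonal matrix $f_e^{-1}\rho(c)f_e$.

\section{Polyhedral limit cones}\label{sec:poly}

Let $C$ be as in Theorem \ref{thm:A}. Choose non-zero vectors $v^1,\dots,v^{3g-3}\in C$ which, together with their images under $\iota$, span $C$. By Proposition \ref{prop:zhang}, they are the Jordan projections of the pants curves for some $\rho_1\in\Hit_m(S)$. For $\delta>0$, let $\rho_\delta$ be obtained from $\rho_1$ by multiplying all coordinates by $\delta$. By Theorem \ref{thm:bd}, it is a Hitchin representation, and its pants curves have Jordan projections $\delta v^i$.

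\begin{thm}\label{thm:poly}
For all small $\delta>0$, we have $\cL(\rho_\delta)=C$.
\end{thm}

Throughout this section $\delta$ is small, and implied constants depend only on $\rho_1$. By Equation \ref{eqn:letter}, each letter equals $\tau(L)+O(\delta)$ or $\tau(R)+O(\delta)$. This controls words whose runs have length $O(1/\delta)$. For longer runs we rescale by the matrix
\[
D=e^{\log(1/\delta)h}.
\]
We write $A_{I,K}$ for the minor of $A$ with rows $I$ and columns $K$, and we set $I_r=\{1,\dots,r\}$ and $J_r=\{m-r+1,\dots,m\}$.

\begin{lem}\label{lem:fan}
Let $M$ be the product of two consecutive letters of type $L$. Then
\[
M=DPe^{\delta w}P^{-1}D^{-1},
\]
where $w$ is a permutation of some $v^i$ or $\iota v^i$, and $P$ is a bounded upper unipotent matrix. Moreover, for every set $K$ of $r$ indices, $|P_{I_r,K}|$ and $|(P^{-1})_{K,J_r}|$ are bounded away from zero.
\end{lem}
\begin{proof}
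If $e$ is the first leaf, then $M=g_e^{-1}\rho_\delta(c)g_e$, where $c$ represents a pants curve with one of its orientations. So $M$ is upper triangular, with diagonal $e^{\delta w}$ for some $w$ as in the statement. The entries of $w$ are distinct, and there are finitely many possibilities for $w$.

Conjugation by $D^{-1}$ multiplies the $(i,j)$ entry by $\delta^{j-i}$. Since $M=\tau(L^2)+O(\delta)$, we get
\[
D^{-1}MD=\mathrm{Id}+\delta\,(\diag(w)+E)+O(\delta^2),
\]
where $E$ is the first superdiagonal of $\tau(L^2)$, whose entries are positive. Let $P$ be the upper unipotent matrix that diagonalizes $D^{-1}MD$. As $\delta\to0$, it converges to the upper unipotent matrix $P_0$ that diagonalizes $\diag(w)+E$.

An eigenvector $x$ of $\diag(w)+E$ with eigenvalue $w_j$ satisfies $E_{i,i+1}x_{i+1}=(w_j-w_i)x_i$. Hence $x_1\neq0$ and $x_i=p_i(w_j)x_1$, where $p_i$ is a polynomial of degree exactly $i-1$ which does not depend on $j$. It follows that $(P_0)_{I_r,K}$ is a non-zero multiple of the Vandermonde determinant of $(w_j)_{j\in K}$, so it does not vanish. Finally, Jacobi's identity gives $(P^{-1})_{K,J_r}=\pm P_{I_{m-r},K^c}$.
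\end{proof}

Reversing the order of the basis exchanges $\tau(L)$ and $\tau(R)$ and preserves total non-negativity. So the same analysis applies to letters of type $R$.

\begin{prop}\label{prop:long}
There is a constant $s_0$ with the following property. Let $A$ be either a product of at least $s_0/\delta$ consecutive letters of one type, or a matrix $g_e^{-1}g_{e'}$ as in Equation \ref{eqn:cross}. Then
\[
\kappa(A)=2\log(1/\delta)\,h+v+O(1)\qquad\text{for some }v\in C.
\]
\end{prop}
\begin{proof}
Note that $(sw)^+\in C$ for every real number $s$ and every $w$ as in Lemma \ref{lem:fan}.

\textbf{Case 1: a finite product.} We may assume that the letters have type $L$. After discarding at most one of them, $A=M^k=DPe^{k\delta w}P^{-1}D^{-1}$. Submultiplicativity gives
\[
\|\wedge^rA\|=O\big(\delta^{-2\omega_r(h)}e^{k\delta\,\omega_r(w^+)}\big).
\]
On the other hand, by the Cauchy-Binet formula,
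\[
A_{I_r,J_r}=\delta^{-2\omega_r(h)}\sum_KP_{I_r,K}\,(P^{-1})_{K,J_r}\,\exp\Big(k\delta\sum_{j\in K}w_j\Big).
\]
The coefficients in this sum are bounded above and below in modulus. Exactly one set $K$ maximizes $\sum_{j\in K}w_j$, and the maximum is $\omega_r(w^+)$. If $k\delta$ exceeds a suitable constant, that term is at least twice the sum of the moduli of the others. This gives the matching lower bound, so the claim holds with $v=k\delta w^+$.

\textbf{Case 2: a crossing.} Suppose that the first run has type $L$, and apply Lemma \ref{lem:fan} at $e$. Both $g_e^{-1}f_e$ and $DP$ are upper triangular with positive diagonal, and both diagonalize $M$. So they differ on the right by a positive diagonal matrix. In the basis $g_eDP$, the line of $\xi(y)=g_eF_-$ is spanned by the last column of $P^{-1}$. The entries of this column are bounded above and below in modulus. Therefore
\begin{equation}\label{eqn:frames}
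g_e^{-1}f_e=DP\cdot(\text{a bounded positive diagonal matrix}).
\end{equation}
By Lemma \ref{lem:fan}, every column of the non-negative matrix $\wedge^r(g_e^{-1}f_e)$ has sum comparable to $\delta^{-\omega_r(h)}$. This conclusion is unchanged by reversing the basis, so it also holds for a run of type $R$.

Equation \ref{eqn:frames} holds at $e'$ for the same reasons, up to reversing the basis. Using the minors $(P^{-1})_{K,J_r}$, we see that every row of the non-negative matrix $\wedge^r(f_{e'}^{-1}g_{e'})$ has sum comparable to $\delta^{-\omega_r(h)}$. Now apply $\wedge^r$ to Equation \ref{eqn:cross} and add up all the entries. We obtain
\[
\kappa(A)=2\log(1/\delta)\,h+s(\tilde c;y,y')^++O(1).
\]

It remains to show that $s(\tilde c;y,y')$ is within bounded distance of the line $\R w$, where $e^{\delta w}$ is the holonomy of the closed leaf in a frame at $\tilde c$. For the pair $(y,y')$ used in Equation \ref{eqn:shear}, this vector is $O(\delta)$. Moving $e$ or $e'$ by two steps changes it by $\pm\delta w$. Moving $e$ by one step, across a letter $U$ of type $L$, multiplies $g_eDP$ on the right by $P^{-1}(D^{-1}UD)P'$, where $P'$ is the matrix of Lemma \ref{lem:fan} at the next leaf. This is bounded, since $U$ is bounded and upper triangular. So one step changes $f_e$, and hence $s(\tilde c;y,y')$, by a bounded amount. Steps of type $R$ and steps of $e'$ are treated in the same way.
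\end{proof}

We call a run \emph{long} if it has at least $N_\delta=s_0/\delta+2$ letters, and \emph{short} otherwise. Set
\[
\eta=\frac{\delta N_\delta}{\log(1+N_\delta)},
\]
which tends to $0$ with $\delta$.

\begin{lem}\label{lem:short}
Let $A$ be a product of consecutive letters, all belonging to short runs. Then
\[
\kappa(A)=th+O(\eta t+1)\qquad\text{for some }t\geq0.
\]
If $A$ is the product of an even number of complete short runs, then $\lambda(A)=th+O(\eta t)$ for some $t\geq 0$.
\end{lem}
\begin{proof}
Let $W\in\SL_2(\R)$ be the corresponding word in $L$ and $R$, and let $a_1,\dots,a_k$ be the lengths of its runs. Each minor of a letter equals the same minor of $\tau(L)$ or $\tau(R)$ up to a factor $e^{O(\delta)}$. By the Cauchy-Binet formula, each minor of $A$ equals that of $\tau(W)$ up to a factor $e^{O(\delta\sum a_i)}$. Therefore
\[
\kappa(A)=2\log\|W\|\,h+O\Big(\delta\sum a_i\Big).
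\]
The same formula holds for $\lambda(A)$, with the spectral radius of $W$ in place of its norm.

The upper left entry of $L^aR^b$ and the lower right entry of $R^aL^b$ are both equal to $1+ab\geq\sqrt{(1+a)(1+b)}$. So, when $k$ is even, twice the logarithm of the spectral radius of $W$ is at least $\sum\log(1+a_i)$. The function $a/\log(1+a)$ is increasing, so $\delta a_i\leq\eta\log(1+a_i)$. This proves both claims for even $k$. When $k$ is odd, deleting the last run does not increase $\|W\|$, and $\delta a_k=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
The pants curves and their inverses show that $C\subset\cL(\rho_\delta)$. Let $\gamma$ be a non-trivial element which is not conjugate to a power of a pants curve. We show that $\lambda(\rho_\delta(\gamma))\in C$.

Let $n$ be the number of crossings plus the number of finite long runs in one period of $\gamma$. Suppose first that $n\geq1$. Mark the corner at each finite end of each long run. Two marked corners overlap only when a run of length one separates two long runs. In that case we merge them into a marked string of three letters. The marked strings lie in a compact set of totally positive matrices which is independent of $\delta$.

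Between the marked strings there are $n$ matrices to which Proposition \ref{prop:long} applies, and at most $n$ products, possibly empty, to which Lemma \ref{lem:short} applies. All of them are totally non-negative. By Lemma \ref{lem:cut},
\[
\lambda(\rho_\delta(\gamma))=th+v+O(\eta t+n),\qquad\text{with }v\in C\text{ and }t\geq2n\log(1/\delta).
\]
If $n=0$, one period of $\gamma$ consists of an even number of short runs, and the same formula follows from Lemma \ref{lem:short}.

In both cases the error is $O\big((\eta+1/\log(1/\delta))\,t\big)$, uniformly in $\gamma$. Since $h$ is an interior point of $C$, the sum of $th$ and the error lies in $C$ once $\delta$ is small.
\end{proof}

\section{Limit cones that miss the principal ray}\label{sec:miss}

In this section $m\geq4$. Let $p(x)=x^3-\beta x$, where $\beta=\sum h_i^4/\sum h_i^2$. A cubic cannot vanish at all the $h_i$, so we may define a linear form on $\fa$ by
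\[
\psi(v)=\frac{\sum_ip(h_i)v_i}{\sum_ip(h_i)^2}.
\]
If $v_i=f(h_i)$ for a polynomial $f$ of degree at most three, then $\psi(v)$ is the coefficient of $x^3$ in $f$. In particular, $\psi(h)=0$. For a traceless matrix $B$, we write $\psi(B)$ for the value of $\psi$ on the real part of the diagonal of $B$.

Let $X$, $q$ and $\rho_t$ be as in Theorem \ref{thm:B}, and let $\ell(\gamma)$ denote the length of $\gamma$ in $X$.

\begin{thm}\label{thm:miss}
There are $c,t_0>0$ such that
\[
\psi(\lambda(\rho_t(\gamma)))\geq c\,t^2\ell(\gamma)\qquad\text{for all }|t|<t_0\text{ and all }\gamma\in\Gamma.
\]
Consequently, $h\notin\cL(\rho_t)$ for $0<|t|<t_0$.
\end{thm}

\subsection{The flat connection to second order}

Let $J_z=\diag(h)$, let $J_+=\log\tau(L)$, and let $J_-$ be its transpose. Define Hermitian matrices $J_x,J_y$ by $J_\pm=J_x\pm iJ_y$. Then $[J_x,J_y]=iJ_z$ and its cyclic permutations hold. With $\nu=(m^2-1)/4$, we have
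\begin{equation}\label{eqn:casimir}
J_\pm J_\mp=\nu-J_z^2\pm J_z.
\end{equation}
Under the adjoint action of these matrices, $\mathfrak{sl}_m(\mathbb C)$ is the orthogonal sum of irreducible modules $V_1,\dots,V_{m-1}$, with $\dim V_l=2l+1$. The diagonal matrices in $V_l$ form a line, on which $\mathrm{ad}\,J_\pm\,\mathrm{ad}\,J_\mp$ acts by $l(l+1)$. For $l=3$ this line is spanned by $p(J_z)$.

Let $\mathcal K$ be the canonical bundle of $X$, and fix a square root of it. Up to rescaling $q$ by a constant, $\rho_t$ corresponds to the Higgs bundle
\[
\mathcal K^{h_1}\oplus\dots\oplus\mathcal K^{h_m},\qquad\Phi_t=\tfrac12J_-+tqJ_+^2.
\]
Here $\Phi_t$ and $q$ are evaluated on a unit tangent vector, in the unitary frame that this vector determines for the hyperbolic metric. We thus regard $q$ as a function on the unit tangent bundle.

At $t=0$ the harmonic metric is the one induced by the hyperbolic metric \cite{Hit92}. This Higgs bundle is stable, so the linearization of Hitchin's equation is invertible. Hence the harmonic metric depends smoothly on $t$. We write it as $\langle e^{u_t}\cdot,e^{u_t}\cdot\rangle$, with $u_t$ Hermitian and traceless. Let $\Delta$ be the non-positive Laplacian of $X$.

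\begin{lem}\label{lem:metric}
We have $u_t=t^2u+O(t^3)$ with $u$ diagonal. The $V_3$-component of $u$ is $w\,p(J_z)$, where the function $w$ solves
\begin{equation}\label{eqn:w}
(12-\Delta)w=16|q|^2.
\end{equation}
\end{lem}
\begin{proof}
Since $J_+$ commutes with $J_+^2$, we have
\[
[\Phi_t,\Phi_t^*]=-\tfrac12J_z+t^2|q|^2[J_+^2,J_-^2].
\]
There is no term of order $t$, so $u_t=t^2u+O(t^3)$, where $u$ is the unique solution of the linearized equation with a diagonal source. It therefore suffices to find a diagonal solution.

For a diagonal metric, Hitchin's equation reads
\[
J_z-\Delta u_t+2[\varphi,\varphi^*]=0,\qquad\text{where }\varphi=e^{u_t}\Phi_te^{-u_t}.
\]
Its coefficient of $t^2$ is
\[
-\Delta u+\tfrac12\big([J_+,[J_-,u]]+[J_-,[J_+,u]]\big)+2|q|^2[J_+^2,J_-^2]=0.
\]
On the $V_l$-component of $u$, the linear operator is $l(l+1)-\Delta$, which is invertible. So a diagonal solution exists.

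By Equation \ref{eqn:casimir}, $J_+^2J_-^2=(\nu-J_z^2+J_z)(\nu-J_z^2+3J_z-2)$, and $J_-^2J_+^2$ is obtained by replacing $J_z$ with $-J_z$. Thus
\begin{equation}\label{eqn:br1}
[J_+^2,J_-^2]\in-8\,p(J_z)+\R J_z,
\end{equation}
which gives Equation \ref{eqn:w}.
\end{proof}

\begin{lem}\label{lem:max}
The function $w$ is strictly positive, and $w\geq\frac89|q|^2$.
\end{lem}
\begin{proof}
The first claim follows from the strong maximum principle. Since $q$ is a holomorphic cubic differential and the curvature is $-1$, we have $\Delta\log|q|^2=-6$ away from the zeros of $q$. Hence $\Delta|q|^2\geq-6|q|^2$ everywhere, and
\[
(12-\Delta)\big(w-\tfrac89|q|^2\big)\geq16|q|^2-\tfrac89\cdot18|q|^2=0.
\]
The maximum principle gives the second claim.
\end{proof}

\subsection{Eigenvalues along a closed geodesic}

\begin{proof}[Proof of Theorem \ref{thm:miss}]
Parametrize the closed geodesic $\gamma$ by arc length. Use the parallel unitary frame determined by $-\dot\gamma$, multiplied by $e^{-u_t}$. This frame is periodic up to a global sign, which does not affect the moduli of eigenvalues.

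The flat connection is the Chern connection plus $\varphi+\varphi^*$. By Lemma \ref{lem:metric}, its parallel sections along $\gamma$ solve $Y'=AY$ with
\[
A=J_x+tV+t^2\big(i[J_y,u]+\Theta\big)+O(t^3),\qquad V=qJ_+^2+\bar qJ_-^2.
\]
The term $\Theta$ comes from the Chern connection and is skew-Hermitian. All bounds are independent of $\gamma$, because the unit tangent bundle is compact.

Conjugate by a unitary matrix that sends $(J_x,J_y,J_z)$ to $(J_z,J_x,J_y)$, and denote the conjugated matrices with a tilde. The leading term becomes $\diag(h)$, so Lemma \ref{lem:pert} applies. We evaluate $\psi$ on each term of its expansion. All integrals are over one period.

\textbf{Step 1: the linear term.} We have $V=2\re q\,(J_x^2-J_y^2)-2\im q\,(J_xJ_y+J_yJ_x)$. Setting $N=J_zJ_++J_+J_z$, we get
\[
\widetilde V=\re q\,(3J_z^2-\nu)-\im q\,(N+N^*)-\tfrac12\re q\,(J_+^2+J_-^2).
\]
The diagonal is a quadratic polynomial in $J_z$, so $\psi(\widetilde V)=0$.

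\textbf{Step 2: the terms quadratic in $\widetilde V$.} If a matrix $B$ is supported on the $k$-th superdiagonal, then $\sum_i|B_{i,i+k}|^2(\epsilon_i-\epsilon_{i+k})$ is the diagonal of $[B,B^*]$, where $(\epsilon_i)$ is the standard basis. By Equation \ref{eqn:casimir}, $NN^*=(2J_z-1)^2(\nu-J_z^2+J_z)$, and $N^*N$ is obtained by replacing $J_z$ with $-J_z$. Hence $\psi([N,N^*])=16$. Together with Equation \ref{eqn:br1}, this shows that these terms contribute
\[
16\,Q_1(\im q)-2\,Q_2(\re q)\ \geq\ -\int|q|^2.
\]

\textbf{Step 3: the variation of the metric.} Since $\widetilde\Theta$ is skew-Hermitian, $\psi(\widetilde\Theta)=0$. For a Hermitian matrix $B$,
\[
\psi(\widetilde B)=\frac{\tr(p(J_x)B)}{\tr(p(J_x)^2)}.
\]
As $p(J_x)\in V_3$, only the $V_3$-component of $u$ contributes. For a unit vector $n\in\R^3$, set $B_n=p(n_xJ_x+n_yJ_y+n_zJ_z)$. The function $n\mapsto\psi(\widetilde B_n)$ is the zonal spherical function of $V_3$, namely the Legendre polynomial $(5n_x^3-3n_x)/2$. Moreover,
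\[
e^{i\theta J_y}J_ze^{-i\theta J_y}=\cos\theta\,J_z-\sin\theta\,J_x.
\]
Differentiating at $\theta=0$ gives $\psi(\widetilde B)=\frac32$ for $B=i[J_y,p(J_z)]$. So this term contributes $\frac32\int w$.

Adding the three contributions and applying Lemma \ref{lem:max}, we find
\begin{align*}
\psi(\lambda(\rho_t(\gamma)))&\geq t^2\int\big(\tfrac32w-|q|^2\big)-O(|t|^3\ell(\gamma))\\
&\geq\big(\tfrac38\min_Xw-O(|t|)\big)\,t^2\ell(\gamma).
\end{align*}
This proves the first claim. Since $\|\lambda(\rho_t(\gamma))\|=O(\ell(\gamma))$, there is $c'>0$ such that $\psi\geq c't^2\omega_1$ on $\cL(\rho_t)$. This inequality fails at $h$ when $t\neq0$.
\end{proof}

\begin{cor}\label{cor:proper}
For $m\geq4$ and small $t\neq0$, the group $\rho_t(\Gamma)$ acts properly on $\PSL_m(\R)/\tau(\PSL_2(\R))$.
\end{cor}
\begin{proof}
Hitchin representations are irreducible \cite{Lab06}, so the set $\kappa(\rho_t(\Gamma))$ lies within bounded distance of $\cL(\rho_t)$ \cite{Ben97}. Hence $\psi(\kappa(\rho_t(\gamma)))\to\infty$ as $\gamma\to\infty$. On the other hand, $\psi\circ\kappa$ vanishes on $\tau(\PSL_2(\R))$. By the criterion of Benoist \cite{Ben96} and Kobayashi \cite{Kob96}, a discrete group acts properly on $G/H$ when its Cartan projections drift away from those of $H$.
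\end{proof}

\section{Collapsing limit cones}\label{sec:collapse}

Fix a plane $\Pi\subset\fa$. The cone $K(\Pi)$ is closed, and it is $\iota$-invariant because $\iota(v^+)=(-v)^+$. On $\fa^+$ the linear form $\omega_1$ is comparable to the norm. So Theorem \ref{thm:C} follows from the next statement by taking sums and limits.

\begin{thm}\label{thm:plane}
For every $\varepsilon>0$ there is $\rho\in\Hit_m(S)$ such that, for each $\gamma\in\Gamma$, some $v\in K(\Pi)$ satisfies $\|\lambda(\rho(\gamma))-v\|\leq\varepsilon\,\omega_1(v)$.
\end{thm}

Every $S$ covers the surface of genus two, and Hitchin representations pull back to Hitchin representations. We may therefore assume that $S$ is the union of two pairs of pants, with $c_i$ in the first glued to $c_i$ in the second.

Choose a non-zero vector of $\Pi$ and let $v^0$ be its decreasing rearrangement. For $N\geq1$, define $\rho_N$ as follows. All triangle invariants vanish, and so do the shears of the closed leaves. In the first pair of pants,
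\[
\sigma(e_1)=Nv^0+h,\qquad\sigma(e_2)=N\iota v^0+h,\qquad\sigma(e_3)=h.
\]
In the second we use the images of these vectors under $\iota$. By Equation \ref{eqn:length}, the boundary curves of the first pair of pants have Jordan projections
\begin{equation}\label{eqn:cuffs}
Nv^0+2h,\qquad Nv^0+2h,\qquad2N\iota v^0+2h.
\end{equation}
Those of the second are their images under $\iota$. So $\rho_N$ is a Hitchin representation by Theorem \ref{thm:bd}.

The next lemma applies the dominant entry argument of \cite[\S 5]{Mar} to all exterior powers.

\begin{lem}\label{lem:tree}
Let $A$ be a product of $n\geq2$ consecutive letters for $\rho_N$. There is $v\in K(\Pi)$ such that $\kappa(A)$ and $\lambda(A)$ both equal $v+O(\omega_1(v)/N)$, with constants independent of $N$ and $n$.
\end{lem}
\begin{proof}
By Equation \ref{eqn:letter}, $A=\prod_i\tau(W_i)e^{s_i}$ with $W_i\in\{L,R\}$. By Equation \ref{eqn:shear}, the $s_i$ are all decreasing or all increasing, and $s_i^+\in\{Nv^0+h,\ N\iota v^0+h,\ h\}$. Submultiplicativity gives
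\[
\omega_r(\lambda(A))\leq\omega_r(\kappa(A))\leq\sum_i\omega_r(s_i^+)+O(n).
\]
The matrices $\tau(W_i)$ are totally non-negative, and their principal minors equal $1$. So one of the two diagonal entries $A_{I_r,I_r}$ and $A_{J_r,J_r}$ of $\wedge^rA$ is at least $\exp\sum_i\omega_r(s_i^+)$. This gives $\omega_r(\lambda(A))\geq\sum_i\omega_r(s_i^+)$.

Both projections therefore equal $v+O(n)$, where $v=\sum_i(s_i^+-h)\in K(\Pi)$. Two consecutive leaves cannot both be lifts of $e_3$, so $n=O(\omega_1(v)/N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Fix a large $N$. We write $O_N$ for constants that may depend on $N$.

Co-orient each pants curve $c$. In a frame at a lift of $c$, its holonomy is $e^{w_c}$, where $w_c$ is one of the vectors in Equation \ref{eqn:cuffs}, listed in decreasing or increasing order. Thus $w_c=Nu_c+O(1)$, where $u_c$ is a fixed non-zero vector in a plane $\Pi_c$ obtained from $\Pi$ by permuting coordinates. Complete $u_c$ to a basis $(u_c,z_c)$ of $\Pi_c$.

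Let $\rho_{N,t}$ be obtained from $\rho_N$ by giving each co-oriented closed leaf $c$ the shear vector $tz_c$. This representation is Hitchin by Theorem \ref{thm:bd}. It has the same letters as $\rho_N$, and the same outer factors in Equation \ref{eqn:cross}. By equivariance, these matrices form a finite set.

Consider the middle factor $e^{s}$ in Equation \ref{eqn:cross}. By the last paragraph of \S\ref{ssec:word},
\[
s=tz_c+kw_c+O_N(1)\qquad\text{for some }k\in\mathbb Z,
\]
up to applying $\iota$ when the crossing goes against the chosen co-orientation. The vector $tz_c+kNu_c$ lies in $\Pi_c$, and its norm is comparable to $t+|k|N$. Rearrangement is a Lipschitz map, so
\begin{equation}\label{eqn:cyl}
\kappa(e^s)=v+O(\omega_1(v)/N)+O_N(1),\qquad\text{with }v\in K(\Pi)\text{ and }t=O(\omega_1(v)).
\end{equation}

Now let $\gamma\in\Gamma$ be non-trivial. If its geodesic crosses no closed leaf, the desired estimate follows from Equation \ref{eqn:cuffs} or from Lemma \ref{lem:tree}.

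Otherwise, let $n\geq1$ be the number of crossings in one period. Apply Equation \ref{eqn:cross} to each of them, choosing $e$ and $e'$ so that exactly one letter of each infinite run remains. Between two consecutive middle factors we then have a product $B'AB$. Here $B'$ and $B$ are outer factors, and $A$ is a finite product of letters which begins and ends with a corner. If $A$ has at most five letters, then $B'AB$ belongs to a finite set of totally positive matrices. If not, we absorb the two corners into $B'$ and $B$. This gives $B'AB=T'A_0T$, where $T$ and $T'$ belong to such a finite set and Lemma \ref{lem:tree} applies to $A_0$.

By Lemma \ref{lem:cut} and Equation \ref{eqn:cyl}, there is $v\in K(\Pi)$ with
\[
\lambda(\rho_{N,t}(\gamma))=v+O(\omega_1(v)/N)+O_N(n)\qquad\text{and}\qquad nt=O(\omega_1(v)).
\]
To conclude, choose first $N$ and then $t$ sufficiently large.
\end{proof}

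\begin{example}\label{ex:face}
Let $a,b,c$ be positive integers with $a+b+c=m$. Let $\Pi$ consist of the vectors of $\fa$ that are constant on three consecutive blocks of coordinates, of sizes $a$, $b$ and $c$. Rearranging such a vector only permutes the blocks. So $\alpha_j$ vanishes on $K(\Pi)$ for every $j\notin\{a,b,c,m-a,m-b,m-c\}$. By Theorem \ref{thm:plane}, for every $\varepsilon>0$ there is a Hitchin representation with
\[
\alpha_j(\lambda(\rho(\gamma)))\leq\varepsilon\|\lambda(\rho(\gamma))\|\qquad\text{for all such }j\text{ and all }\gamma\in\Gamma.
\]
For $m\geq6$ and $(a,b,c)=(1,1,m-2)$, this applies to $j=3,\dots,m-3$. Hence the limit cones collapse into a proper face of $\fa^+$.
\end{example}

\appendix
\section{A uniform perturbation formula}

We record the standard second order expansion of Floquet exponents, with a remainder that is uniform in the period. For a continuous $\ell$-periodic function $f$ with Fourier series $\sum_nf_ne^{2\pi ins/\ell}$, and for $k>0$, set
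\[
Q_k(f)=\ell\sum_n\frac{k\,|f_n|^2}{k^2+(2\pi n/\ell)^2}.
\]
By Parseval's identity, $0\leq Q_k(f)\leq\frac1k\int_0^\ell|f|^2$.

\begin{lem}\label{lem:pert}
Let $V,B,E$ be continuous, traceless, $\ell$-periodic matrix functions bounded by $M$, with $V$ Hermitian. Let $\lambda$ be the Jordan projection of the monodromy of
\[
Y'=\big(\diag(h)+tV+t^2B+t^3E\big)Y.
\]
If $|t|$ is small in terms of $M$, then
\[
\lambda=\ell h+t\int_0^\ell\diag V+t^2\Big(\int_0^\ell\re\diag B+\sum_{i<j}Q_{j-i}(V_{ij})(\epsilon_i-\epsilon_j)\Big)+O(|t|^3\ell),
\]
with a constant that depends only on $m$ and $M$.
\end{lem}
\begin{proof}
For a real number $k\neq0$ and a periodic function $f$, the equation $y'=ky+f$ has a unique periodic solution, and $|y|\leq\sup|f|/|k|$. Write $H=\diag(h)$. There are therefore periodic matrix functions $G_1,G_2$, with zero diagonal and bounded in terms of $M$, such that
\begin{align*}
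G_1'&=[H,G_1]+V-\Lambda_1, &\Lambda_1&=\diag V,\\
G_2'&=[H,G_2]+B+VG_1-G_1\Lambda_1-\Lambda_2, &\Lambda_2&=\diag(B+VG_1).
\end{align*}
The periodic substitution $Y=(\mathrm{Id}+tG_1+t^2G_2)Z$ turns the system into
\[
Z'=(\Lambda+O(t^3))Z,\qquad\Lambda=H+t\Lambda_1+t^2\Lambda_2.
\]

Consider the induced system on $\wedge^r\mathbb C^m$. It is diagonal up to $O(t^3)$. The real part of its first diagonal entry is $\omega_r(\re\Lambda)$, which exceeds the other real parts by at least $1/2$. So every non-zero solution $z$ satisfies $(\log\|z\|)'\leq\omega_r(\re\Lambda)+O(|t|^3)$. Moreover, the cone $\{\|z\|^2\leq2|z_1|^2\}$ is forward invariant for small $t$, and solutions in it satisfy $(\log|z_1|)'=\omega_r(\re\Lambda)+O(|t|^3)$. Taking growth rates over many periods gives
\[
\lambda=\int_0^\ell\re\Lambda+O(|t|^3\ell).
\]

Finally, $(G_1)_{ji}'=(i-j)(G_1)_{ji}+V_{ji}$ and $V_{ij}=\overline{V_{ji}}$. Expanding in Fourier series, we find that $\re\int_0^\ell V_{ij}(G_1)_{ji}$ equals $Q_{j-i}(V_{ij})$ when $i<j$, and $-Q_{i-j}(V_{ji})$ when $i>j$. This gives the stated formula.
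\end{proof}

\end{document}
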